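\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{How many bipyramids can a polyhedral sphere have?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nevo, Santos and Wilson found polyhedral $3$-spheres with $N$ vertices and about $4N^2/25$ bipyramids among their facets. We show that the maximum is $N^2/6-O(N)$, and that the maximum number of non-simplicial facets is $N^2/5-O(N)$. We also determine the asymptotic maximum for the analogue of the bipyramid in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A polyhedral sphere with many non-simplicial facets can be refined to a triangulation in many ways. Pfeifle and Ziegler \cite{PZ} used this observation to get beyond Kalai's construction \cite{Kalai} in dimension $3$, by building $N$-vertex spheres with $\Omega(N^{5/4})$ octahedra. Nevo and Wilson \cite{NW} reached the correct order of magnitude, with about $N^2/25$ triangular bipyramids, and Nevo, Santos and Wilson \cite{NSW} raised this to about $4N^2/25$.

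In dimension $d$ the role of the bipyramid is played by the \emph{balanced sum} $\Delta^{\lfloor d/2\rfloor}\oplus\Delta^{\lceil d/2\rceil}$, a simplicial $d$-polytope with $d+2$ vertices. Let $b_d(N)$ be the largest number of facets of this combinatorial type in a polyhedral $d$-sphere with $N$ vertices. The lower bound on $b_{2k-1}(N)$ given in \cite{NSW} for general $k$ is about $2N^k/(3k^{k+1})$. We show that the true value is asymptotic to $N^k/(k+1)!$.

The constructions of \cite{NW,NSW} cut a triangulation into thin diagonal slabs and cone each slab from a new vertex. We keep their local pattern of cells. What they leave unused are the $k$-sets containing two or more cone vertices, and we recover these as follows.
\begin{itemize}
\item Arrange the cone vertices along a path, and create the cells by flips around the edges of this path. The path survives, so its vertices can be used again.
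\item In dimension $3$, take the path from a smaller sphere that has already been built in the same way.
\item In dimension $2k-1$, build many balls with a common boundary, each of which uses only a small prescribed collection of $k$-sets.
\item Choose these collections to pack almost all $k$-sets, and glue the balls into a sphere.
\end{itemize}

Let $\nu(N)$ be the largest number of non-simplicial facets of a polyhedral $3$-sphere with $N$ vertices.

\begin{thm}\label{t:three}
For every $N\ge5$,
\[
\frac{N^2}{6}-5N\le b_3(N)\le\frac{N(N-3)}{6}
\qquad\text{and}\qquad
\frac{N^2}{5}-5N\le \nu(N)\le\frac{N(N-3)}{5}.
\]
The lower bound on $\nu(N)$ holds even if only square pyramids are counted.
\end{thm}

Erickson \cite[Sec.~8]{Erickson} conjectured that neither $4$-polytopes nor polyhedral $3$-spheres can have quadratically many non-simplicial facets. For spheres this was disproved in \cite{NW}, and Theorem~\ref{t:three} gives the sharp constant.

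Write $U_d(N)$ for the number of facets of the cyclic $(d+1)$-polytope with $N$ vertices.

\begin{thm}\label{t:all}
For every fixed $d\ge2$, as $N\to\infty$,
\[
(1-o(1))\,\frac{U_d(N)}{\lceil d/2\rceil+1}\le b_d(N)\le\frac{U_d(N)}{\lceil d/2\rceil+1}.
\]
That is, $b_{2k-1}(N)\sim N^k/(k+1)!$ and $b_{2k}(N)\sim 2N^k/(k+1)!$.
\end{thm}

The substance of Theorem~\ref{t:all} is the lower bound for odd $d$. For even $d$ a short variant of a construction of Erickson suffices. We do not determine the linear terms in Theorem~\ref{t:three}, and we leave open whether the upper bounds there are attained for infinitely many $N$. We make no claim that our odd-dimensional spheres are polytopal.

A balanced sum has two triangulations without new vertices, and different facets can be triangulated independently (see the proof of Lemma~\ref{l:upper}). Dividing by the $N!$ labelings, as in \cite{NW,NSW}, we improve the constants in their counts.

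\begin{cor}
For fixed $k\ge2$, the $(2k-1)$-sphere has at least $2^{(1-o(1))N^k/(k+1)!}$ combinatorially distinct triangulations with $N$ vertices. \qed
\end{cor}

\section{Preliminaries}

We refer to \cite{Ziegler} for polytopes and to \cite{RS} for PL topology. A \emph{polyhedral sphere} is a regular cell decomposition of a sphere in which every cell is combinatorially a convex polytope and any two cells meet in a common face, possibly empty. We identify a simplex with its vertex set, write $*$ for the join, and put $[n]=\{1,\dots,n\}$. The boundary of the $d$-dimensional balanced sum is $\partial F*\partial G$, where $F,G$ are disjoint and
\begin{equation}\label{e:sizes}
|F|=\lfloor d/2\rfloor+1,\qquad |G|=\lceil d/2\rceil+1.
\end{equation}

Let $C(n,d)$ be the cyclic $d$-polytope with vertex set $[n]$. The polytope $C(d+2,d)$ is the balanced sum. By Gale's evenness condition, any $k$ disjoint pairs $\{i,i+1\}$ form a facet of $C(n,2k)$. We have
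\[
U_{2k-1}(N)=\frac{N}{N-k}\binom{N-k}{k},\qquad U_{2k}(N)=2\binom{N-k-1}{k}.
\]
Stanley's upper bound theorem \cite{Stanley} says that a simplicial $d$-sphere with $N$ vertices has at most $U_d(N)$ facets.

\begin{lemma}\label{l:upper}
The upper bounds in Theorems~\ref{t:three} and~\ref{t:all} hold.
\end{lemma}

\begin{proof}
Triangulate a polyhedral $d$-sphere without new vertices, by pulling its vertices in some order. Suppose a facet is a balanced sum with boundary $\partial F*\partial G$. Its boundary is not subdivided. No other facet contains $F$ or $G$, because two facets meet in a proper face. So we may retriangulate each such facet as $F*\partial G$ or as $\partial F*G$, independently, and still have a simplicial sphere. The first choice uses $\lceil d/2\rceil+1$ simplices, so the bound on $b_d(N)$ follows from the upper bound theorem.

Now let $d=3$, and let $f_1$ be the number of edges. For a facet $\Gamma$, let $v_\Gamma,e_\Gamma,t_\Gamma$ be its numbers of vertices, edges and $2$-faces. Euler's relation gives $f_1-N=\sum_\Gamma(t_\Gamma/2-1)$. A pair of vertices that is not an edge lies in at most two facets, since the smallest cell containing it has dimension at least $2$. Using $t_\Gamma-e_\Gamma=2-v_\Gamma$, we get
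\[
\binom N2-N\ \ge\ \sum_\Gamma\left(\frac{t_\Gamma}2-1+\frac12\left(\binom{v_\Gamma}2-e_\Gamma\right)\right)=\sum_\Gamma\frac{v_\Gamma(v_\Gamma-3)}4 .
\]
Every non-simplicial facet contributes at least $5/2$.
\end{proof}

Let $S$ be a simplicial PL $d$-sphere. Let $A,B$ be disjoint nonempty sets of its vertices with $|A|+|B|=d+2$, such that $A*\partial B\subseteq S$ and $B\notin S$. Then $A*\partial B$ is the star of $A$, and the \emph{flip} that replaces it with $\partial A*B$ gives another simplicial PL sphere. Every new face contains $B$.

A \emph{site} of $S$ is a ball $G*\partial F\subseteq S$ with the sizes \eqref{e:sizes} and $F\notin S$. For $d=3$, an \emph{octahedral site} is the star of an edge $uv$ whose link is a $4$-cycle $(q,u',q',v')$, together with a pair $F=\{u',v'\}\notin S$. In both cases $F$ is the \emph{missing face} of the site. A family of sites of one kind is \emph{independent} if no two share a facet and their missing faces are distinct.

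\begin{lemma}\label{l:merge}
Let $S$ have an independent family of $b$ sites. Then there is a polyhedral sphere on the same vertices with $b$ balanced sums among its facets. For octahedral sites, the same holds with $2b$ square pyramids.
\end{lemma}

\begin{proof}
Replace each site $G*\partial F$ with one cell, deleting the faces that contain $G$. We claim that no other facet contains $F$ or $G$. This is clear for the surviving simplices. Consider the cell of another site $G'*\partial F'$. The subsets of $F'\cup G'$ that do not contain $F'$ are faces of that site. So $F\subseteq F'\cup G'$ would force $F=F'$. Likewise $G\subseteq F'\cup G'$ would put a facet of the second site in the star of $G$, which is the first site. This proves the claim. Hence the common vertices of a new cell and any other facet form a simplex in the boundary of both.

Replace an octahedral site with the two pyramids that have base $(u,u',v,v')$ and apexes $q$ and $q'$. They meet in their base. Every pair of vertices in one of these pyramids, except $F$, is an edge of the site. So, as before, no other facet contains $\{u,v\}$ or $\{u',v'\}$. Finally, a set of vertices of a square pyramid that contains neither diagonal is a face of it.
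\end{proof}

\section{Construction in dimension three}

We use one operation throughout this section.

\begin{lemma}\label{l:insert}
Let $e$ be an edge of a simplicial $3$-sphere $S$, and let $\pi=(r_1,\dots,r_h)$, $h\ge3$, be a path in its link. Let $D$ be a triangulation of the polygon $r_1\dots r_h$ such that no edge of $D$ outside $\pi$ belongs to $S$. Then replacing $e*\pi$ with $(\partial e*D)\cup(e*\{r_1,r_h\})$ gives a simplicial $3$-sphere.
\end{lemma}

\begin{proof}
The polygon $D$ has a triangle $r_{i-1}r_ir_{i+1}$ with $1<i<h$. Flip with $A=e\cup\{r_i\}$ and $B=\{r_{i-1},r_{i+1}\}$. This shortens the path, and we continue with the remaining triangles of $D$.
\end{proof}

We call this \emph{inserting $D$ along $e$}. An edge of a simplicial $3$-sphere is a \emph{spine} if its link passes through all the other vertices. For example, $\{1,2\}$ is a spine of $\partial C(N,4)$ for every $N\ge5$.

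Fix $w\in\{3,4\}$. For $w=4$ we work with sites, each of weight $1$. For $w=3$ we work with octahedral sites, each of weight $2$. Say that $(N,b)$ is \emph{attainable} if some simplicial $3$-sphere with $N$ vertices has a spine and an independent family of total weight at least $b$, such that no tetrahedron of a site contains the spine.

\begin{lemma}\label{l:step}
Let $m\ge2$ and $n\ge wm$. If $(m+3,b)$ is attainable, then so is $(m+3+n,\ b+wm^2-6m+3)$.
\end{lemma}

\begin{proof}
Let $xy$ be the spine and $(q_0,\dots,q_m)$ its link. Subdivide $xy$ into a path $(x,a_0,a_1,\dots,a_n)$ with $a_n=y$. This adds $n$ vertices.

We first make $xa_0$ a spine. Along $q_mq_0$, insert the polygon $a_0a_1\dots a_n$, triangulated as a fan from $a_0$. The link of $q_ma_0$ now contains the path $(x,q_0,a_n,\dots,a_1)$. Along $q_ma_0$, insert the polygon on this path, triangulated as a fan from $x$. The edges added are $a_0a_i$ for $i\ge2$ and $xa_i$ for $i\ge1$, and none of them was present after the subdivision. The link of $xa_0$ is now $(q_0,\dots,q_m,a_1,\dots,a_n)$, so $xa_0$ is a spine. For each $t\in[m]$, the link of $e_t=q_{t-1}q_t$ still contains the path $(a_1,\dots,a_n)$. The edges of this path are the only edges among its vertices.

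For an interval $I=[i,j]$, put $s(I)=i+j$. Let $D(I)$ be the zigzag triangulation of the polygon $a_i\dots a_j$, whose edges outside the path are the $a_ua_v$ with
\[
u,v\in I,\qquad v-u\ge2,\qquad u+v\in\{s(I),\,s(I)+1\}.
\]
Its triangles lie in a row, separated by $|I|-3$ diagonals whose sums $u+v$ alternate, beginning with $s(I)+1$. The quadrilateral around a diagonal $a_ua_v$ has a second diagonal, which we call the \emph{opposite pair}. It is
\[
\{a_{u+1},a_{v+1}\}\ \text{ if } u+v=s(I),\qquad \{a_{u-1},a_{v-1}\}\ \text{ if } u+v=s(I)+1 .
\]
Its sum is $s(I)+2$ or $s(I)-1$ respectively, and it is not an edge of the path.

Along $e_t$, insert $D([1,wt])$ and, if $t<m$, also $D([wt+1,wm])$. The numbers $s(I)$ of these $2m-1$ intervals are $wt+1$ and $w(m+t)+1$. They are distinct and congruent to $1$ modulo $w$. So no edge is added twice, and Lemma~\ref{l:insert} applies each time. The star of $xa_0$ does not change. Each inserted $D(I)$ is now coned from both $q_{t-1}$ and $q_t$.

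Suppose $w=4$. Cone the two triangles at a diagonal of $D(I)$ from $q_{t-1}$ if the diagonal has sum $s(I)$, and from $q_t$ otherwise. The opposite pairs are distinct. They are not edges, since their sums are $3$ or $0$ modulo $4$. So we obtain $|I|-3$ sites for each $I$, and together they are independent.

Suppose $w=3$. The star of a diagonal of sum $s(I)+1$ is an octahedral site whose missing face is the opposite pair. Indeed, these pairs are distinct, and their sums are $0$ modulo $3$. These sites are independent, and their weight is at least $|I|-3$ for each $I$.

In both cases the new weight is at least $\sum_I(|I|-3)=wm^2-6m+3$. Every tetrahedron that we removed contained $xy$ or a new vertex, and the only edge added between old vertices is $xy$ itself. So the old sites survive. Each new missing face contains a new vertex, so the old and new sites together are independent. None of their tetrahedra contains $xa_0$.
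\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
Put $\phi(N)=N^2/(w+2)-5N$. By Lemmas~\ref{l:upper} and~\ref{l:merge}, it is enough to show that $(N,\phi(N))$ is attainable for all $N\ge5$. If $N\le5(w+2)$, then $\phi(N)\le0$ and $\partial C(N,4)$ will do. Otherwise write $N=(w+1)m+3+r$ with $0\le r\le w$, so that $m\ge5$, and put $n=wm+r$. Then
\[
\phi(N)-\phi(m+3)=n\left(m+\frac{r+6}{w+2}-5\right)\le w(m+1)(m-3)\le wm^2-6m .
\]
Induction and Lemma~\ref{l:step} finish the proof.
\end{proof}

\section{Construction in higher dimensions}

Until the proof of Theorem~\ref{t:all} we fix $k\ge2$, $d=2k-1$ and an integer $M>k$. Asymptotic notation refers to a further parameter $m\to\infty$.

Put $n=2M+2$, $x=n-1$ and $y=n$. For each $\beta\in[M]$, subdivide the edge $\{2\beta-1,2\beta\}$ of $\partial C(n,2k)$ into a path with inner vertices $v_\beta(1),\dots,v_\beta(m)$, in this order. These $m$ vertices form \emph{block $\beta$}. Call the resulting sphere $X$, and let $\Sigma$ be the link of $xy$ in $X$.

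The \emph{carrier} of a set of vertices is obtained by replacing its vertices in each block $\beta$ with the pair $\{2\beta-1,2\beta\}$. A set is a face of $X$ exactly when it meets each of the $M$ paths in a face and its carrier is a face of $C(n,2k)$. Thus $\Sigma$ contains all vertices of $X$ except $x$ and $y$. Any $k-1$ vertices from different blocks form a face of $\Sigma$, and no face of $\Sigma$ meets $k$ blocks.

A \emph{leaf} is a simplicial PL $d$-ball with boundary $(\Sigma*x)\cup(\Sigma*y)$ in which $xy$ is not an edge. Sites in a leaf are defined as in a sphere. A \emph{chord} of a leaf is a face that is not in $\Sigma$ but has all its vertices in $\Sigma$. Leaves without common chords can be glued like the pages of a book, so we need to control where the chords lie.

For $c\in\Z$ put
\[
W_c=\{(\xi_0,\dots,\xi_k)\in(0,1)^{k+1}:\ (k+2)\xi_0+\xi_1+\dots+\xi_k=c\}.
\]
By dropping $\xi_0$ we regard $W_c$ as an open subset of $\R^k$, and we measure volumes there. Let $\beta_0,\dots,\beta_k$ be distinct blocks, let $\Omega\subset W_c$, and let $\rho>0$. A $k$-set of vertices is \emph{$\rho$-close to $\Omega$} if it has the form $\{v_{\beta_j}(r_j):j\in J\}$, with $J\subset\{0,\dots,k\}$ and $|J|=k$, and some $\xi\in\Omega$ satisfies $|r_j/m-\xi_j|<\rho$ for all $j\in J$.

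\begin{lemma}\label{l:leaf}
For any distinct blocks $\beta_0,\dots,\beta_k$ there is a $k$-simplex $\Omega_0\subset\R^k$ with the following property. Let $\Omega\subset W_c$ be a translate of a positive multiple of $\Omega_0$, and let $\rho>0$. Then for all large $m$ there is a leaf such that:
\begin{enumerate}
\item it has $O(1)$ vertices outside $\Sigma$;
\item each of its chords contains a $k$-set that is $\rho$-close to $\Omega$;
\item it has an independent family of $\left(\frac{2}{k+2}\vol\Omega-o(1)\right)m^k$ sites, which avoid $x$ and $y$ and whose missing faces are $\rho$-close to $\Omega$.
\end{enumerate}
\end{lemma}

We prove this in several steps. Working in the polytope dual to $C(n,2k)$, we first remove all unwanted faces with boundedly many cuts. We then create the sites by flips. Call the blocks $\beta_0,\dots,\beta_k$ and their edges \emph{special}. We may assume that $\rho$ is less than the distance from $\Omega$ to the boundary of $[0,1]^{k+1}$.

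Let $E$ be the space of real polynomials of degree at most $2k$. The polytope
\[
P=\Big\{f\in E:\ f(i)\ge0\text{ for all }i\in[n],\ \ \sum_{i\in[n]}f(i)=1\Big\}
\]
is simple and dual to $C(n,2k)$. Its facets are $\Phi_i=P\cap\{f(i)=0\}$. Put $R=\Phi_x\cap\Phi_y$. For each block define linear forms on $E$ by
\[
u_\beta=\alpha_\beta f(2\beta-1)-\alpha'_\beta f(2\beta),\qquad z_\beta=\alpha_\beta f(2\beta-1)+\alpha'_\beta f(2\beta),
\]
with positive coefficients chosen as follows. The evaluations at the $2k+2$ endpoints of the special edges satisfy exactly one linear relation, up to scaling, and its coefficients alternate in sign. So we can arrange that
\[
u_{\beta_0}+u_{\beta_1}+\dots+u_{\beta_k}=0 .
\]
For the other blocks take both coefficients equal to $1$. Write $u=(u_{\beta_1},\dots,u_{\beta_k})$. Then $u$ and $z_{\beta_0},\dots,z_{\beta_k}$ are linear coordinates on $E$.

Let $g_j$ be the monic polynomial whose $2k$ roots are the endpoints of the special edges other than the $j$th. It is positive at all other integers. It satisfies $u(g_j)=0$, and $z_{\beta_l}(g_j)=0$ for $l\ne j$. Hence $\Delta=P\cap\ker u$ is the simplex spanned by positive multiples of $g_0,\dots,g_k$. On $\Delta$ we have $f(i)>0$ whenever $i\in[n]$ is not an endpoint of a special edge. In particular, the compact convex set $u(R)$ does not contain $0$.

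We can therefore choose linearly independent forms $\ell_1,\dots,\ell_k$ on $\R^k$ that are positive on $u(R)$. Put $\lambda=\ell_1+\dots+\ell_k$. We choose the $\ell_i$ generically, so that any $k$ of the following forms are independent: the $k$ coordinates, their sum, $\ell_1,\dots,\ell_k$ and $\lambda$. The simplex of Lemma~\ref{l:leaf} is
\[
\Omega_0=\{\ell_1\ge0,\ \dots,\ \ell_k\ge0,\ \lambda\le1\}.
\]

For small $\delta>0$, the inequalities $z_\beta\ge\delta$ cut off the ridges $\Phi_{2\beta-1}\cap\Phi_{2\beta}$ of $P$. This is dual to subdividing each of the $M$ edges once. Call the resulting simple polytope $P'$ and its new facets $\Psi_\beta$, and put $R'=R\cap P'$.

\begin{lemma}\label{l:fiber}
Let $\delta$ be small enough. Fix a value of $u$ for which $|u_{\beta_j}|<\delta$ for $0\le j\le k$. Then the fiber of $\Psi_{\beta_0}$ over this value is a $(k-1)$-simplex. Its $k$ facets are its intersections with $\Psi_{\beta_1},\dots,\Psi_{\beta_k}$, and it meets no further facet of $P'$.
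\end{lemma}

\begin{proof}
In our coordinates, the form $\sum_i f(i)$ has a positive coefficient at each $z_{\beta_j}$, since it is positive on each $g_j$. So for fixed $u$, the conditions $\sum_i f(i)=1$, $z_{\beta_0}=\delta$ and $z_{\beta_j}\ge\delta$ for $j\in[k]$ define a $(k-1)$-simplex. On it $z_{\beta_j}>|u_{\beta_j}|$, so $f$ is positive at the endpoints of the special edges. As $\delta\to0$ this simplex tends uniformly to a face of $\Delta$, so the remaining inequalities of $P'$ are strict on it as well.
\end{proof}

Fix such a $\delta$, and put $\eta=\delta/(2k+4)$. Let $o\in W_c$ be the vertex of $\Omega$ that corresponds to $0\in\Omega_0$. Define an affine map $\xi$ from $E$ to the hyperplane containing $W_c$ by
\[
\xi_0=o_0+\frac{u_{\beta_0}}{(k+2)\eta},\qquad \xi_j=o_j+\frac{u_{\beta_j}}{\eta}\quad(j\in[k]).
\]
Lemma~\ref{l:fiber} applies whenever $\xi\in[0,1]^{k+1}$.

Divide each facet $\Psi_\beta$ into $m$ \emph{slices} by $m-1$ level sets of $u_\beta$, with levels in $(-\delta,\delta)$. Label the slices $v_\beta(1),\dots,v_\beta(m)$ in increasing order. For the special blocks use the levels
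\[
m\xi_0=t-\frac1{2(k+2)},\qquad m\xi_j=t\quad(j\in[k]),\qquad t=1,\dots,m-1 .
\]
For the other blocks any levels will do. Near a vertex of $P$, this construction is a product of half-lines and truncated quadrants whose new edges are subdivided. So the nerve of the slices and the remaining facets of $P'$ is $X$. Moreover the subdivision of $\partial P'$ is \emph{simple}: the equations of the facets and slicing hyperplanes through any point are independent.

We now choose the cuts. Put $Z=\Psi_{\beta_0}\cap\xi^{-1}(\Omega)$. Let $Y$ be the union of those intersections of facets of $P'$, other than $\Phi_x$ and $\Phi_y$, that are disjoint from $R'$. Then
\begin{equation}\label{e:hull}
Y\cap\conv(Z\cup R')\subseteq Z .
\end{equation}
Indeed, a point of this convex hull outside $Z$ is a convex combination that gives positive weight to a point of $R'$. Every face of $P'$ containing the combination also contains that point of $R'$.

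Let $O$ be the set of $f\in P'$ such that:
\begin{itemize}
\item $\xi(f)$ is at distance less than $\rho/2$ from $\Omega$;
\item $f$ lies on no facet other than $\Psi_{\beta_0},\dots,\Psi_{\beta_k}$;
\item $f\notin\Psi_{\beta_1}\cap\dots\cap\Psi_{\beta_k}$.
\end{itemize}
This set is open in $P'$, and it contains $Z$ by Lemma~\ref{l:fiber}. By \eqref{e:hull}, the compact set $Y\sm O$ is disjoint from $\conv(Z\cup R')$. So there are finitely many closed half-spaces that contain $\conv(Z\cup R')$ in their interiors and whose intersection misses $Y\sm O$. They do not depend on $m$.

Let $P''$ be the intersection of $P'$ with these half-spaces and with the $k$ half-spaces $\ell_i(u)\ge0$. All of them contain $R'$ in their interiors. Given $m$, move each of these bounding hyperplanes inwards by an arbitrarily small generic amount. This keeps the strict conditions above and makes the subdivision of $\partial P''$ simple.

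Let $S$ be the nerve of this subdivision, and let $h_i$ be its vertex coming from $\ell_i$. Replace each inequality $z_\beta\ge\delta$ with $z_\beta\ge\delta+\epsilon\varphi_\beta(u_\beta)$, where $\varphi_\beta$ is convex and piecewise linear with breaks at the slicing levels. For small $\epsilon>0$ the slices become facets of a simple polytope. Their incidences do not change, because the subdivision is simple. Thus $S$ is the boundary of a simplicial $2k$-polytope.

\begin{lemma}\label{l:start}
The sphere $S$ has $O(1)$ vertices outside $X$, and the link of $xy$ in $S$ is $\Sigma$. No face of $S$ meets all the blocks $\beta_1,\dots,\beta_k$. For large $m$, every face of $S$ that has its vertices in $\Sigma$ but is not in $\Sigma$ contains a $k$-set that is $\rho$-close to $\Omega$.
\end{lemma}

\begin{proof}
The first sentence holds because there are $O(1)$ cuts and they miss $R'$.

Let $\tau\in S\sm\Sigma$ have its vertices in $\Sigma$. Let $f\in P''$ lie on all the facets and slices named by $\tau$, and let $\Gamma$ be the intersection of the facets of $P'$ that contain them. If $\Gamma$ met $R'$, the carrier of $\tau\cup\{x,y\}$ would be a face of $C(n,2k)$, and $\tau$ would be in $\Sigma$. So $\Gamma\subseteq Y$, and therefore $f\in O$.

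It follows that $\tau$ lies in the special blocks and misses one of $\beta_1,\dots,\beta_k$. Since $\tau\notin\Sigma$, it meets at least $k$ blocks. Take one vertex $v_{\beta_j}(r_j)$ of $\tau$ in each of these. As $|r_j/m-\xi_j(f)|\le2/m$, this $k$-set is $\rho$-close to $\Omega$.

Finally, a face meeting all of $\beta_1,\dots,\beta_k$ would contain a face $\tau\notin\Sigma$ with one vertex in each of them. We have just excluded this.
\end{proof}

From now on we use the coordinates $p=m(\xi_1,\dots,\xi_k)$. In them, the $k$ perturbed inequalities $\ell_i(u)\ge0$ define a simplicial cone $K\subset\R^k$. The simplex $K\cap m\Omega$ is a sublevel set of $\lambda$ in $K$. The two slices of the pair
\[
e_t=\{v_{\beta_0}(t),\,v_{\beta_0}(t+1)\}
\]
meet where $p_1+\dots+p_k=s_t$, with $s_t=mc-(k+2)t+\frac12$.

Subdivide the $(k-1)$-dimensional polyhedron $\Pi_t=K\cap\{\sum_i p_i=s_t\}$ by the hyperplanes $p_i\in\Z$. By genericity, each vertex of this subdivision lies on exactly $k-1$ of these hyperplanes and facets of $K$, and $\lambda$ is not constant on any edge. Call a vertex a \emph{node} if it lies in $m\Omega$. The \emph{label} of a point $p\in\Pi_t$ is
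\[
\sigma(p)=\{h_i:\ p\text{ is on the $i$th facet of }K\}\ \cup\ \{v_{\beta_i}(r):\ i\in[k],\ r-1\le p_i\le r\}.
\]
The label is constant on the interior of each cell, and it determines the cell. A node has a label of size $2k-1$. The sum of the coordinates varies by only $k$ on a unit cube, while the $s_t$ are $k+2$ apart. Hence
\begin{equation}\label{e:cube}
\text{a unit lattice cube meets at most one of the }\Pi_t .
\end{equation}

\begin{lemma}\label{l:flips}
There is a sequence of flips, one for each node, that turns $S$ into a sphere $S'$ with the following properties.
\begin{enumerate}
\item For every node $p\in\Pi_t$ and each $q\in e_t$, the set $\{q\}\cup\sigma(p)$ is a facet of $S'$.
\item Every face of $S'$ that is not in $S$ meets all the blocks $\beta_1,\dots,\beta_k$, and lies in $e_t\cup\sigma(p)$ for some $t$ and some node $p\in\Pi_t$.
\item The star of $xy$ is unchanged.
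\end{enumerate}
\end{lemma}

\begin{proof}
We treat one $t$ at a time, and take the nodes of $\Pi_t$ in increasing order of $\lambda$. Let $p$ be the current node, and put $T=e_t\cup\sigma(p)$, so that $|T|=d+2$.

Call $v\in\sigma(p)$ \emph{lone} if it lies in a block that contains no other vertex of $\sigma(p)$. For every other $v\in\sigma(p)$, the set $\sigma(p)\sm v$ is the label of an edge $\gamma_v$ at $p$, and each edge at $p$ arises in this way. Let $B$ consist of the lone vertices and those $v$ for which $\lambda$ decreases along $\gamma_v$ away from $p$. Put $A=T\sm B$. Two vertices of $\sigma(p)$ in the same block give edges that leave $p$ in opposite directions. So $B$ has exactly one vertex in each of the blocks $\beta_1,\dots,\beta_k$. We show by induction that $A*\partial B$ can be flipped.

First we check that $T\sm v$ is a facet for each $v\in B$. Suppose $v$ is lone, in block $\beta_i$. The fiber of $\Psi_{\beta_0}$ over $p$ lies in $Z$ and satisfies the inequalities of $K$, so it lies in $P''$. By Lemma~\ref{l:fiber}, it has a vertex on all the $\Psi_{\beta_j}$ with $j\ne i$. This vertex lies on all the facets and slices named by $T\sm v$, so $T\sm v$ is a facet of $S$. Suppose instead that $v$ is not lone. Since $\lambda$ has bounded sublevel sets on $K$, the edge $\gamma_v$ has a lower endpoint, which is an earlier node. The flip at that node created $T\sm v$.

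In both cases the facet $T\sm v$ determines $t$ and $p$. In the first case $p$ is the solution of the $k-1$ equations recorded in $\sigma(p)\sm v$. In the second case it is the upper endpoint of $\gamma_v$. So no earlier flip has removed this facet.

Next we check that $B$ is not a face. By Lemma~\ref{l:start} it is not in $S$. If an earlier flip had created it, then $B\subseteq\sigma(p')$ for an earlier node $p'$. By \eqref{e:cube} we would have $p'\in\Pi_t$, and so $\lambda(p')\le\lambda(p)$. But the points of $\Pi_t$ whose labels contain $B$ form a convex polyhedron, and its tangent cone at $p$ is spanned by the edges along which $\lambda$ increases. So $p$ is the unique minimum of $\lambda$ on this polyhedron, a contradiction.

The flip is therefore possible. It creates the facets $T\sm v$ for $v\in A$. These are the sets $\{q\}\cup\sigma(p)$ with $q\in e_t$, and the unions of $e_t$ with the labels of the ascending edges at $p$. Each facet that we ever remove has two vertices in block $\beta_0$ and avoids $x$ and $y$. This gives (1) and (3). Every new face lies in $T$ and contains $B$, which gives (2).
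\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:leaf}]
Delete from $S'$ the faces containing $xy$. The complement of an open star in a PL sphere is a PL ball, so this is a leaf. Properties (1) and (2) follow from Lemmas~\ref{l:start} and~\ref{l:flips}.

For (3), consider the points $a\in\Z^k\cap m\Omega$ that are at distance more than $1$ from the boundary of $m\Omega$ and satisfy $\sum_i a_i=s_t\pm\frac12$ for some $t$. The last condition selects two residues of $\sum_i a_i$ modulo $k+2$. So there are $\left(\frac2{k+2}\vol\Omega-o(1)\right)m^k$ such points. Put
\[
V^-=\{v_{\beta_i}(a_i):i\in[k]\},\qquad V^+=\{v_{\beta_i}(a_i+1):i\in[k]\},
\]
and define
\[
(G,F)=\begin{cases}
(V^-\cup\{v_{\beta_0}(t)\},\ V^+)&\text{if }\sum_i a_i=s_t+\frac12,\\[2pt]
(V^+\cup\{v_{\beta_0}(t+1)\},\ V^-)&\text{if }\sum_i a_i=s_t-\frac12.
\end{cases}
\]
Moving $a$ by $\frac12$ towards $\Pi_t$ in the $i$th coordinate gives a node. Its label is $V^-\cup V^+$ with the $i$th vertex of $F$ removed. So $G*\partial F\subseteq S'$ by Lemma~\ref{l:flips}(1). A facet of $G*\partial F$ determines its node and the sign, and hence $a$. Thus these balls share no facet.

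The set $F$ names a unit cube. On this cube the sum of the coordinates ranges over $[s_t+\frac12,\,s_t+k+\frac12]$ in the first case, and over $[s_t-k-\frac12,\,s_t-\frac12]$ in the second. Neither interval contains any $s_{t'}$. So $F$ lies in no label, and $F\notin S'$ by Lemmas~\ref{l:start} and~\ref{l:flips}(2). The left endpoints of the two intervals differ modulo $k+2$, so distinct points $a$ give distinct sets $F$. Finally, each $F$ is $\rho$-close to $\Omega$ for large $m$.
\end{proof}

To place the leaves we use the following packing theorem. \emph{For every $k$-uniform hypergraph $H$ with at least one edge, the complete $k$-uniform hypergraph on $M$ vertices contains edge-disjoint copies of $H$ that cover all but $o(M^k)$ of its edges, as $M\to\infty$.} For complete $H$ this is R\"odl's theorem \cite{Rodl}. The general statement is contained in \cite[Theorem~1.2]{GKLO}.

\begin{proof}[Proof of Theorem~\ref{t:all}]
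By Lemma~\ref{l:upper}, only the lower bound remains.

\smallskip
\emph{Odd dimension.} Let $d=2k-1$, and fix a small $\epsilon>0$. Let $H$ have one part of size $1$ and $k$ parts of size $k+2$. Its edges are all the $k$-sets with at most one vertex in each part, so their number is
\[
|H|=(k+2)^k+k(k+2)^{k-1}=2(k+1)(k+2)^{k-1}.
\]
Take $M$ so large that $\binom Mk\ge(1-\epsilon)M^k/k!$, and that the set $[M]$ of blocks carries at least $(1-\epsilon)\binom Mk/|H|$ edge-disjoint copies of $H$.

Consider one copy, with parts $\{\beta_0\}$ and $\{\beta_{i,0},\dots,\beta_{i,k+1}\}$ for $i\in[k]$. For each $(j_1,\dots,j_k)\in\{0,\dots,k+1\}^k$, and each integer $c$ with $c+\sum_i j_i\equiv0\pmod{k+2}$, take the region $W_c$ on the blocks $\beta_0,\beta_{1,j_1},\dots,\beta_{k,j_k}$. For fixed $(j_1,\dots,j_k)$ these regions tile the unit $k$-cube up to measure zero. So their total volume is $(k+2)^k$.

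A point of one of these regions is described by the $k+1$ numbers
\[
(k+2)\xi_0,\quad j_1+\xi_1,\quad\dots,\quad j_k+\xi_k .
\]
They lie in $(0,k+2)$, and their sum is a multiple of $k+2$. Hence any $k$ of them determine the remaining one.

By Vitali's covering theorem, all but an $\epsilon$-fraction of the volume of each region can be covered by finitely many disjoint simplices $\Omega$ of the shape required in Lemma~\ref{l:leaf}. Do this for every copy of $H$, obtaining $\Omega_1,\dots,\Omega_r$, where we may assume $r\ge3$. If two of these simplices involve the same $k$ blocks, they come from the same copy of $H$. By the previous paragraph, their projections to the coordinates of these $k$ blocks are then disjoint compact sets. So we can fix $\rho>0$, independent of $m$, such that no $k$-set is $\rho$-close to two of the simplices.

Let $L_1,\dots,L_r$ be the corresponding leaves. Suppose that $L_i$ and $L_j$, with $i\ne j$, had a common chord. It would contain a $k$-set $\tau$ that is $\rho$-close to $\Omega_i$. Since $\tau$ meets $k$ blocks, it is a chord of $L_j$. So it is also $\rho$-close to $\Omega_j$, which is impossible. In the same way, the missing face of a site of $L_i$ is neither a face of $L_j$ nor the missing face of a site of $L_j$.

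Rename the vertices $x,y$ of $L_i$ as $x_i,x_{i+1}$, with indices modulo $r$, and keep all other vertices outside $\Sigma$ distinct. Then cyclically consecutive leaves meet exactly in a ball $\Sigma*x_i$, and any other two leaves meet exactly in $\Sigma$. Gluing two PL $d$-balls along a PL $(d-1)$-ball in their boundaries gives a PL ball \cite[Ch.~3]{RS}. So $L_1\cup\dots\cup L_{r-1}$ is a ball with the same boundary as $L_r$, and the union of all the leaves is a simplicial PL sphere.

This sphere has $Mm+O(1)$ vertices. The sites of all the leaves form an independent family, of size at least
\[
(1-\epsilon)^2\,\frac{\binom Mk}{|H|}\cdot\frac{2(k+2)^k}{k+2}\,m^k-o(m^k)\ \ge\ (1-\epsilon)^3\,\frac{(Mm)^k}{(k+1)!}-o(m^k).
\]
Given a large $N$, take $m=N/M-O(1)$ so that there are at most $N$ vertices. Add the remaining ones by stellar subdivisions of facets containing $x_1$, which lie in no site. Now apply Lemma~\ref{l:merge} and let $\epsilon\to0$.

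\smallskip
\emph{Even dimension.} Let $d=2k$ with $k\ge1$. We use a trigonometric version of Erickson's ``weird moment curve'' \cite{Erickson}. Suppose first that $N$ is even, and put $\theta_j=2\pi j/N$. Let $Q\subset\R^{2k+1}$ be the convex hull of the points $\omega(\theta_j)$, $j\in[N]$, where
\[
\omega(\theta)=\big(\cos\theta,\sin\theta,\dots,\cos k\theta,\sin k\theta,\ \cos((k+1)(\theta-\pi/N))\big).
\]
The first $2k$ coordinates trace the trigonometric moment curve, whose finite subsets span cyclic polytopes. In particular, all $N$ points are vertices of $Q$.

Take disjoint pairs $\{i_l,i_l+1\}\subset[N]$ for $0\le l\le k$, with $\sum_l i_l\equiv0\pmod{N/2}$. The trigonometric polynomial
\[
g(\theta)=\prod_{l=0}^k\big(\cos(\pi/N)-\cos(\theta-\theta_{i_l}-\pi/N)\big)
\]
vanishes at the $2k+2$ chosen angles and is positive at the other $\theta_j$. Its term of degree $k+1$ is a nonzero multiple of $\cos\big((k+1)(\theta-\pi/N)-\sum_l\theta_{i_l}\big)$, and $\sum_l\theta_{i_l}\in\pi\Z$. So $g$ is an affine function of $\omega$ with a nonzero coefficient at the last coordinate. It defines a face of $Q$ that projects isomorphically onto a copy of $C(2k+2,2k)$. This face is a facet and a balanced sum.

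There are $2N^k/(k+1)!-O(N^{k-1})$ choices of the pairs, and they give distinct facets. For odd $N$, use $N-1$ points and then cone the boundary of one facet from a new vertex.
\end{proof}

\end{document}
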